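\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hol}{\mathfrak{H}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\title[The discrepancy in the regularity of conjugacies is typical]{The discrepancy in the regularity of conjugacies of affine interval exchanges and their inverses is typical}
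\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E05, 37C15, 37C45, 37D35}

\begin{document}

\begin{abstract}
Fr\k{a}czek and Kotlewski found the freezing limits of the H\"older exponents and Hausdorff dimensions associated with affine deformations of self-similar interval exchange transformations (IETs) of hyperbolic periodic type. We extend their theorem to every ergodic, log-integrable renormalization process, and we evaluate the limits for Lebesgue-typical IETs. For almost every IET, in any genus, and every log-slope vector that is central-stable but not stable, the invariant measure has dimension zero, as conjectured by Berk, Fr\k{a}czek, Kotlewski and Trujillo. In particular, the conjugacy is not H\"older. Its inverse, contrary to what was expected, is H\"older, and the exponent takes every value in $(0,1)$ along each ray of log-slopes. We also construct families in which the conjugacy is never H\"older while the exponent of its inverse stays arbitrarily close to one.
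\end{abstract}

\maketitle

\section{Introduction}

The classification of one-dimensional maps proceeds in two stages. Following Poincar\'e, one looks for a topological conjugacy with an isometric model. Following Herman, one then asks how smooth this conjugacy is. For return maps of flows on surfaces the models are interval exchange transformations (IETs), and their simplest non-isometric deformations are affine interval exchange transformations (AIETs).

Let $f_\omega\in\Aff(T,\omega)$ be an AIET with log-slope vector $\omega$, conjugate to an IET $T$ by $h_\omega\circ f_\omega=T\circ h_\omega$. The maps $h_\omega$ and $h_\omega^{-1}$ are the distribution functions of the $f_\omega$-invariant measure $\mu_\omega$ and of a conformal measure $\nu_\omega$ for $T$. Write $\Hol$ for the supremal H\"older exponent. Fr\k{a}czek and Kotlewski \cite{FK} considered $T$ of hyperbolic periodic type and $\omega$ fixed by the self-similarity matrix. They proved that, as $t\to+\infty$, the exponent $\Hol(h_{t\omega})$ and the dimension of $\mu_{t\omega}$ decay like $1/t$, whereas $\Hol(h^{-1}_{t\omega})$ and the dimension of $\nu_{t\omega}$ have a common limit. In their example this limit is about $0.64$. They expected the disparity to be absent for typical $T$, with neither map H\"older.

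The aim of this paper is to remove the periodicity assumption and to show that the disparity is the typical behavior. We work with \emph{stationary families} $(T_\xi)_{\xi\in\Omega}$, in which Rauzy--Veech renormalization is driven by an ergodic system. The role of the fixed vector is played by a \emph{central field}, that is, a measurable equivariant vector $c(\xi)$, and $E^s(\xi)$ denotes the stable space. The definitions are in Section~\ref{sec:stat}. A self-similar IET is the case where $\Omega$ is one point. With the convention $1/\infty=0$, our first result reads as follows.

\begin{theorem}\label{thm:A}
Let $(T_\xi)$ be a stationary family and $c\neq0$ a central field. There are constants $A^+,A^-\in(0,\infty]$ and a continuous, convex, non-increasing function $H:[0,\infty)\to(0,1]$ with $H(0)=1$ such that the following holds. For almost every $\xi$, every $\omega\in c(\xi)+E^s(\xi)$ and every $t>0$, each $f_{t\omega}\in\Aff(T_\xi,t\omega)$ is conjugate to $T_\xi$, and
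\begin{gather*}
\Hol(h^{-1}_{t\omega})=H(t),\qquad H(t)-tH'_+(t)\le\dim_H\nu_{t\omega}\le H(t)-tH'_-(t),\\
\Hol(h_{t\omega})=\frac1{H(t)+t(A^++A^-)},\qquad \dim_H\mu_{t\omega}=\frac1{H(t)+tA^+}.
\end{gather*}
Moreover, with $H_\infty:=\inf H$,
\begin{gather*}
\lim_{t\to+\infty}\Hol(h^{-1}_{t\omega})=H_\infty=\lim_{t\to+\infty}\dim_H\nu_{t\omega},\\
\lim_{t\to+\infty}t\,\Hol(h_{t\omega})=\frac1{A^++A^-}\le\frac1{A^+}=\lim_{t\to+\infty}t\dim_H\mu_{t\omega},
\end{gather*}
and the last inequality is strict if $A^+<\infty$. If the lengths of $T_\xi$ are almost surely rationally independent, then $H_\infty=0$.
\end{theorem}

The number $H_\infty$ is an entropy of ground states, given by \eqref{eq:ground}. For one-point $\Omega$ we recover the main theorem of \cite{FK}, without the hyperbolicity assumption. Our principal result identifies the constants for Lebesgue measure.

\begin{theorem}\label{thm:B}
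For every irreducible permutation $\pi$ and Lebesgue almost every $\lambda$, the IET $T=(\pi,\lambda)$ has the following property. For every $\omega\in E^{cs}(T)\setminus E^s(T)$ and every $f_\omega\in\Aff(T,\omega)$,
\[
\Hol(h_\omega)=\dim_H\mu_\omega=0<\Hol(h_\omega^{-1})\le\dim_H\nu_\omega .
\]
The exponent $\Hol(h_\omega^{-1})$ depends only on $\pi$ and on the boundary $\partial\omega$. The map $t\mapsto\Hol(h^{-1}_{t\omega})$ is a decreasing convex homeomorphism of $(0,\infty)$ onto $(0,1)$, and $\dim_H\nu_{t\omega}\to0$ as $t\to+\infty$.
\end{theorem}

The equality $\dim_H\mu_\omega=0$ is the central-stable case of a conjecture of Berk, Fr\k{a}czek, Kotlewski and Trujillo \cite[Section~1]{BFKT}. It was known in genus one \cite{Tr}. The inequality $\Hol(h_\omega^{-1})>0$ disproves the expectation in \cite{FK} mentioned above. Finally, we show that the disparity can stay almost maximal throughout the freezing.

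\begin{theorem}\label{thm:C}
Let $\varepsilon>0$ and $\omega=(1,-1,0)$. There are exchanges $T_1,T_2,T_3$ of three intervals, with $T_2$ and $T_3$ of hyperbolic periodic type, such that:
\begin{enumerate}
\item for $T_1$, we have $\Hol(h_{t\omega})=0$ and $\Hol(h^{-1}_{t\omega})>1-\varepsilon$ for all $t>0$;
\item for $T_2$, we have $\lim_{t\to+\infty}\Hol(h^{-1}_{t\omega})>1-\varepsilon$;
\item for $T_3$, we have $\lim_{t\to+\infty}\Hol(h^{-1}_{t\omega})=0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:A} is proved in Sections~\ref{sec:stat}--\ref{sec:asym}, with subadditivity taking the place of Perron--Frobenius theory. The main difficulty in Theorem~\ref{thm:B} is to show that $A^+=\infty$. We do this in Section~\ref{sec:typ} by deriving a Cauchy limit law from a Herglotz function on the Teichm\"uller disc. Section~\ref{sec:ex} contains the examples.

\section{AIETs and their conjugacy with IETs}\label{sec:conj}

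An IET $T=(\pi,\lambda)$ of $I=[0,1)$ rearranges, by translations, intervals $I_\alpha$ of lengths $\lambda_\alpha$, indexed by an alphabet $\A$ with $d$ letters. We always assume Keane's condition. Then $T$ is minimal and Rauzy--Veech induction $\mathcal{RV}$ can be iterated indefinitely. It produces a path in the Rauzy graph, and all sufficiently long initial segments of this path have positive matrices. We refer to \cite{Yo10} for this background.

For $\omega\in\R^\A$, let $\phi_\omega$ be the function equal to $\omega_\alpha$ on $I_\alpha$. Let $\Aff(T,\omega)$ be the set of AIETs of $I$ with the same Rauzy path as $T$ and with slope $e^{\omega_\alpha}$ on the interval labeled $\alpha$. For uniquely ergodic $T$, this set is non-empty if and only if $\langle\omega,\lambda\rangle=0$ \cite[Proposition~2.3]{MMY}. Every $f_\omega\in\Aff(T,\omega)$ is semi-conjugate to $T$ by a continuous non-decreasing surjection $h_\omega$ that matches the endpoints of the dynamical partitions \cite[Proposition~7]{Yo05}. When $h_\omega$ is a homeomorphism, we put
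\[
\mu_\omega=(h_\omega^{-1})_*\Leb,\qquad\nu_\omega=(h_\omega)_*\Leb .
\]
The dimension $\dim_H$ of a measure is the infimum of the Hausdorff dimensions of sets of full measure. We let $\Hol(g)$ be the supremum of those $a\in[0,1]$ for which $g$ is $a$-H\"older. When it is less than one, it agrees with the exponent used in \cite{BFKT,FK}.

For almost every $T$, the regularity of $h_\omega$ depends on the position of $\omega$ relative to the stable and central-stable Oseledets spaces $E^s(T)\subset E^{cs}(T)$. Cobo \cite{Co} showed that $h_\omega$ is a $C^1$-diffeomorphism if $\omega\in E^s(T)$. Trujillo and Ulcigrai \cite{TU} showed that it is a singular homeomorphism if $\omega\in E^{cs}(T)\setminus E^s(T)$. Outside $E^{cs}(T)$ wandering intervals appear \cite{MMY}, and we do not treat that case. For circle maps with breaks, zero dimension of the invariant measure was proved by Khanin and Koci\'c \cite{KK} and by Trujillo \cite{Tr}. In that setting the exponential decay of dynamical partitions, which underlies the H\"older continuity of $h^{-1}$, is a classical consequence of Denjoy's inequality.

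In higher genus, the quantitative results known to us concern self-similar IETs. Formulas for both dimensions and both exponents were obtained in \cite{BFKT}, and their freezing limits in \cite{FK}. See also \cite{ACRT} for the dimension of the related Maharam measures. From \cite{TU} we borrow the use of renormalization times at which the log-slopes are bounded. From \cite{BFKT} we borrow the removal of the stable component and the idea of reading the exponents from extremal elements of the dynamical partitions.

\section{Stationary families of IETs and corresponding AIETs}\label{sec:stat}

A \emph{stationary family} consists of an invertible ergodic probability-preserving system $(\Omega,\PP,\sigma)$, a measurable family of IETs $T_\xi$, and measurable integers $\ell(\xi)\geq1$ such that $T_{\sigma\xi}$ is the rescaling of $\mathcal{RV}^{\ell(\xi)}(T_\xi)$. We require $\int\log\|B\|\,d\PP<\infty$, where $B(\xi)$ is the matrix of these $\ell(\xi)$ steps.

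To fix conventions, let $I^{(n)}=\bigsqcup_\alpha I^{(n)}_\alpha$ be the inducing interval corresponding to $\sigma^n\xi$, and let $B_n(\xi)=B(\sigma^{n-1}\xi)\cdots B(\xi)$. The entry $(B_n)_{\alpha\beta}$ counts the visits of $I^{(n)}_\alpha$ to $I_\beta$ before its return to $I^{(n)}$. Thus log-slopes are renormalized by $\omega\mapsto B_n\omega$, and $\lambda=B_n^T\lambda^{(n)}$, where $\lambda^{(n)}_\alpha=|I^{(n)}_\alpha|$. A \emph{central field} is a measurable map $c:\Omega\to\R^\A$ with
\[
c(\sigma\xi)=B(\xi)c(\xi).
\]
The space $E^s(\xi)$ consists of the vectors $v$ for which $B_n(\xi)v\to0$ exponentially. We fix a finite-dimensional space $V$ of central fields.

\subsection*{Normalization}
After multiplying $\Omega$ by a Bernoulli shift, we may assume that it is aperiodic. For large $k$, all entries of $B_k(\xi)$ and $B_k(\sigma^{-k}\xi)$ are at least $2$ with positive probability. Hence there is a set $\Omega'$ of positive measure on which the next $k$ steps follow a fixed Rauzy path $\gamma_+$ and the previous $k$ steps follow a fixed path $\gamma_-$, both with matrix entries at least $2$. Shrinking $\Omega'$, we arrange that a basis of $V$ is bounded on it and that its return times are at least $2k$.

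We pass to the first return map to $\Omega'$, which preserves the integrability condition. Finitely many induction steps do not change the exponents or the dimensions, because on each floor of a tower the conjugacy is an affine copy of its restriction to the base. So we may and do assume:
\begin{quote}
the fields in $V$ are bounded, and the Rauzy path of every step has the form $\gamma_+\gamma\gamma_-$, for some possibly empty $\gamma$.
\end{quote}
Since $\gamma_+$ recurs, the rows of $B_n(\xi)$ converge in direction to $\lambda$, and $T_\xi$ is uniquely ergodic, by the usual contraction of the Hilbert metric.

\subsection*{Floors}
Let $\cP_n=\cP_n(\xi)$ be the partition of $I$ into the floors $J=T^iI^{(n)}_\alpha$ of the towers over $I^{(n)}$, and let $J_n(x)$ be the floor containing $x$. Put $q_n=\#\cP_n$. By the subadditive ergodic theorem \cite{Ki}, $\frac1n\log q_n\to\theta\in(0,\infty)$ almost surely.

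We call $\alpha$ the \emph{type} of $J$, and the letter $\beta$ with $J\subset I_\beta$ its \emph{location}. Let $\cP_n^{\alpha\beta}$ be the set of floors of type $\alpha$ and location $\beta$, and let
\[
S_J(\omega)=\sum_{0\le j<i}\phi_\omega(T^jx),\qquad x\in I^{(n)}_\alpha .
\]
The floors $J''\in\cP_{n+m}(\xi)$ correspond to the pairs $(J,J')\in\cP_n(\xi)\times\cP_m(\sigma^n\xi)$ in which the location of $J'$ is the type of $J$. The floor $J''$ has the location of $J$ and the type of $J'$, and
\begin{equation}\label{eq:comp}
S_{J''}(\omega)=S_J(\omega)+S_{J'}(B_n\omega).
\end{equation}
The same rule holds for any concatenation of Rauzy paths. For $c\in V$ we write $S_J(c)=S_J(c(\xi))$, and we set
\[
M_n(c)=\max_{J\in\cP_n}S_J(c),\qquad Z_n(c)=\sum_{J\in\cP_n}e^{S_J(c)},\qquad Y_n(c)=e^{-M_n(c)}Z_n(c).
\]
Note that $1\le Y_n(c)\le q_n$.

\begin{lemma}\label{lem:repl}
For $c$ in a bounded subset of $V$ there is a constant $C$ with the following property. For all $n\geq1$ and $\alpha,\beta\in\A$, there is an at most $C$-to-one map $J\mapsto\widetilde J$ from $\cP_n$ to $\cP^{\alpha\beta}_n$ with $|S_{\widetilde J}(c)-S_J(c)|\le C$. Consequently, after enlarging $C$,
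\begin{equation}\label{eq:almost}
\big|\log Y_{n+m}(c)-\log Y_n(c)-\log Y_m(c)\circ\sigma^n\big|\le C .
\end{equation}
\end{lemma}

\begin{proof}
The path of $n$ steps has the form $\gamma_+\gamma\gamma_-$, so a floor is a compatible triple $(J_+,J_0,J_-)$. The contributions of $J_\pm$ to $S_J(c)$ are bounded, since $c$ is bounded and the matrices of $\gamma_\pm$ are fixed and invertible. By positivity, we can replace $J_+$ by a floor of the same type with location $\beta$, and $J_-$ by a floor with the same location and type $\alpha$. This defines $\widetilde J$. Together with \eqref{eq:comp}, it shows that $M_n$ and $\log Z_n$ are additive up to a bounded error, which gives \eqref{eq:almost}.
\end{proof}

\begin{lemma}\label{lem:size}
For almost every $\xi$, all $c\in V$ and all $\omega\in c(\xi)+E^s(\xi)$, the set $\Aff(T_\xi,\omega)$ is non-empty. For each of its elements, $h_\omega$ is a homeomorphism, $\max_{J\in\cP_n}\nu_\omega(J)$ decays exponentially, and
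\begin{equation}\label{eq:size}
|J|\asymp\frac1{q_n},\qquad \nu_\omega(J)\asymp\frac{e^{-(M_n(c)-S_J(c))}}{Y_n(c)}\qquad(J\in\cP_n),
\end{equation}
with constants independent of $n$ and $J$.
\end{lemma}

\begin{proof}
Write $\omega=c(\xi)+v$. The vectors $B_n\omega$ are bounded, so $\langle\omega,\lambda\rangle=\langle B_n\omega,\lambda^{(n)}\rangle\to0$. Thus $\Aff(T_\xi,\omega)\neq\emptyset$. Almost surely $\|B(\sigma^k\xi)\|=e^{o(k)}$, so \eqref{eq:comp} gives
\[
|S_J(v)|\le\mathrm{const}\cdot\sum_{k\geq0}\|B(\sigma^k\xi)\|\,|B_k(\xi)v|<\infty .
\]
Hence $S_J(\omega)-S_J(c)$ is bounded.

Let $f\in\Aff(T_\xi,\omega)$, and let $J^f$ be the floor of $f$ corresponding to $J$. If $J\in\cP_n$ has type $\alpha$, then $|J^f|=e^{S_J(\omega)}l_\alpha$, where $l_\alpha$ is the length of the $\alpha$-th interval of the induced AIET. Perform the further steps $\gamma_+$, and let $l'_\beta$ be the new lengths. The $\alpha$-th interval splits into boundedly many pieces, with at least two pieces of each type $\beta$. A piece of type $\beta$ has length comparable to $l'_\beta$, because $B_n\omega$ is bounded.

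This has two consequences. First, $l_\alpha\asymp\sum_\beta l'_\beta$ for every $\alpha$. Since $\sum_J|J^f|=1$, we get $|J^f|\asymp e^{S_J(c)}/Z_n(c)$. Second, every piece has a companion of comparable length, so $\max_J|J^f|$ shrinks by a definite factor at each step. Thus every interval contains some $J^f$, the map $h_\omega$ is injective, and $\nu_\omega(J)=|J^f|$. The estimate of $|J|$ is the case $\omega=0$.
\end{proof}

\section{Thermodynamic formalism and the zero-temperature regime}\label{sec:therm}

Let $N_n(c)$ be the maximum, over $\alpha,\beta\in\A$, of the number of floors at which $S_J(c)$ attains its maximum $M_n^{\alpha\beta}(c)$ on $\cP_n^{\alpha\beta}$. These floors are the ground states.

\begin{proposition}\label{prop:H}
There is a continuous function $H:V\to(0,1]$ with $H(0)=1$ such that, for almost every $\xi$,
\[
\lim_{n\to\infty}\frac{\log Y_n(c)}{\log q_n}=H(c)\qquad\text{for all }c\in V.
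\]
For each $c$, the function $t\mapsto H(tc)$ is convex and non-increasing on $[0,\infty)$, and
\begin{equation}\label{eq:ground}
H_\infty(c):=\lim_{t\to+\infty}H(tc)=\frac1\theta\inf_{n\geq1}\frac1n\int\log\big(d\,N_n(c)\big)\,d\PP .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be a ball from a countable base of $V$. By \eqref{eq:almost}, the sequence $\sup_U\log Y_n+C$ is subadditive and $\inf_U\log Y_n-C$ is superadditive. So, outside one null set, for all $U$, all $c\in U$ and all $m$, every limit point of $\frac1n\log Y_n(c)$ lies between
\[
\frac1m\Big(\int\inf_U\log Y_m\,d\PP-C\Big)\quad\text{and}\quad\frac1m\Big(\int\sup_U\log Y_m\,d\PP+C\Big).
\]
Shrink $U$ to $c$, using the bound $0\le\log Y_m\le\log q_m$. We find that the limit exists and is within $C/m$ of $\frac1m\int\log Y_m(c)\,d\PP$, which is continuous in $c$. Call the limit $\theta H(c)$. Then $H$ is continuous, and it is positive because $1/Y_n(c)\asymp\max_J\nu_{c(\xi)}(J)$ decays exponentially by Lemma~\ref{lem:size}. Convexity and monotonicity follow from
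\[
Y_n(tc)=\sum_{J\in\cP_n}e^{-t(M_n(c)-S_J(c))},\qquad t\geq0 .
\]

To prove \eqref{eq:ground}, put
\[
N_n(c,t)=\max_{\alpha,\beta}\sum_{J\in\cP_n^{\alpha\beta}}e^{-t(M_n^{\alpha\beta}(c)-S_J(c))} .
\]
For fixed $t$, Lemma~\ref{lem:repl} gives $N_n(c,t)\asymp Y_n(tc)$. By \eqref{eq:comp} we have $M^{\alpha'\beta}_{n+m}\geq M_n^{\alpha\beta}+M_m^{\alpha'\alpha}\circ\sigma^n$, so $d\,N_n(c,t)$ is submultiplicative. Hence
\[
\theta H(tc)=\inf_n\frac1n\int\log\big(d\,N_n(c,t)\big)\,d\PP .
\]
As $t\to+\infty$, the quantity $N_n(c,t)\le q_n$ decreases to $N_n(c)$. It remains to interchange the infima over $t$ and $n$.
\end{proof}

\begin{proposition}\label{prop:ties}
If the lengths of $T_\xi$ are almost surely rationally independent, then $H_\infty(c)=0$ for every $c\neq0$.
\end{proposition}

\begin{proof}
Let $\Lambda(\xi)\neq\{0\}$ be the smallest subspace of $\R^\A$ that is defined over $\mathbb Q$ and contains $c(\xi)$. Since $B(\xi)$ is an invertible integer matrix, $\Lambda(\sigma\xi)=B(\xi)\Lambda(\xi)$. By assumption, $\Lambda(\xi)$ contains a rational vector $v$ with $\langle v,\lambda\rangle>0$. The rows of $B_n$ converge in direction to $\lambda$, so $B_nv$ is positive for all large $n$. Thus $\Lambda(\sigma^n\xi)$ contains a positive vector for all large $n$. By stationarity, $\Lambda(\xi)$ itself almost surely contains a positive vector.

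Suppose that two different floors of one tower had the same sum $S_J(c)$. Counting visits between them gives a non-zero vector with non-negative integer entries that is orthogonal to $c(\xi)$. It is then orthogonal to $\Lambda(\xi)$, which is impossible. So $N_n(c)=1$ almost surely, and \eqref{eq:ground} gives $H_\infty(c)=0$.
\end{proof}

\begin{proposition}\label{prop:A}
For every $c\in V\setminus\{0\}$ there is $A(c)\in(0,\infty]$ such that, for almost every $\xi$,
\begin{equation}\label{eq:A}
\lim_{n\to\infty}\frac{M_n(c)-S_{J_n(x)}(c)}{\log q_n}=A(c)\qquad\text{for Lebesgue almost every }x .
\end{equation}
One null set of $\xi$ serves for all $c$ with $A(c)=\infty$.
\end{proposition}

\begin{proof}
If $J_1(x)=T^iI^{(1)}_\alpha$, put $\hat\sigma(\xi,x)=(\sigma\xi,\,T^{-i}x/|I^{(1)}|)$. By contraction of the Hilbert metric, the directions of $B_n(\sigma^{-n}\xi)(1,\dots,1)^T$ converge to that of a positive vector $\mathbf h(\xi)$. Normalize it by $\langle\mathbf h,\lambda\rangle=1$. Then $\mathbf h(\sigma\xi)=|I^{(1)}|B(\xi)\mathbf h(\xi)$, which says that $\hat\sigma$ preserves the probability measure $d\hat\PP=\phi_{\mathbf h(\xi)}(x)\,dx\,d\PP(\xi)$.

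Let $a_n(c)(\xi,x)\geq0$ be the maximum of $S_J(c)-S_{J_n(x)}(c)$ over the floors $J$ with the same type and location as $J_n(x)$. By \eqref{eq:comp}, the sequence $a_n(c)$ is superadditive over $\hat\sigma$. By Lemma~\ref{lem:repl}, it differs from the numerator in \eqref{eq:A} by a bounded amount.

Let $U\subset V$ be a point or a ball. By Kingman's theorem, $\frac1n\inf_Ua_n$ converges almost everywhere in $[0,\infty]$. If $Tx\neq0$, then $J_n(Tx)=TJ_n(x)$ for large $n$, so the limit is $T_\xi$-invariant. It is therefore independent of $x$, and then, being $\hat\sigma$-invariant, independent of $\xi$. Hence it equals $\sup_m\frac1m\int\inf_Ua_m\,d\hat\PP$. For $U=\{c\}$ this proves \eqref{eq:A}, with
\[
\theta A(c)=\sup_m\frac1m\int a_m(c)\,d\hat\PP .
\]
When $U$ shrinks to $c$ through a countable base, the limits increase to $\theta A(c)$ by monotone convergence. This proves the last assertion.

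Suppose that $A(c)=0$. Then all $a_m(c)$ vanish almost everywhere, so $S_J(c)$ depends only on the level, type and location of $J$. Take a forward orbit of $T=T_\xi$ that avoids $0$. Each finite piece of it lies in a single tower of $\cP_n$ for large $n$. So the Birkhoff sum of $\phi_{c(\xi)}$ between two visits to the same $I_\beta$ is zero. The orbit is dense, and therefore $\phi_{c(\xi)}=g\circ T-g$ for a function $g$ that is constant on each $I_\beta$. Then $g$ is also constant on each $TI_\alpha$. By Keane's condition these two partitions have no common interior endpoint. Thus $g$ is constant and $c=0$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $V=\R c$, $H(t)=H(tc)$ and $A^\pm=A(\pm c)$. Fix $\xi$ satisfying the conclusions of Lemma~\ref{lem:size} and Propositions~\ref{prop:H} and~\ref{prop:A}; the rest of the argument is deterministic. Write $h=h_{t\omega}$, $\mu=\mu_{t\omega}$ and $\nu=\nu_{t\omega}$. Adding \eqref{eq:A} for $c$ and $-c$ gives
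\begin{equation}\label{eq:osc}
\frac{\max_JS_J(c)-\min_JS_J(c)}{\log q_n}\longrightarrow A^++A^- .
\end{equation}
By \eqref{eq:size}, it follows that
\begin{equation}\label{eq:three}
\begin{gathered}
\frac{-\log\max_J\nu(J)}{\log q_n}\to H(t),\qquad\frac{-\log\min_J\nu(J)}{\log q_n}\to H(t)+t(A^++A^-),\\
\frac{-\log\nu(J_n(x))}{\log q_n}\to\Delta:=H(t)+tA^+\quad\text{for Lebesgue almost every }x .
\end{gathered}
\end{equation}

\emph{H\"older exponents.} The map $h^{-1}$ is $a$-H\"older if and only if $\nu(K)\le\mathrm{const}\cdot|K|^a$ for all intervals $K$. The map $h$ is $a$-H\"older if and only if $\nu(K)\geq\mathrm{const}\cdot|K|^{1/a}$ for all intervals $K$. Floors of $\cP_n$ have length $\asymp1/q_n$, and $\log q_{n+1}/\log q_n\to1$. So a short interval $K$ is covered by two floors of some level $n$ and contains a floor of some level $n'$, where both $q_n$ and $q_{n'}$ are $|K|^{-1+o(1)}$. The first line of \eqref{eq:three} now gives both formulas.

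\emph{The invariant measure.} Let $\Delta'<\Delta$. Then $\mu$-almost every point lies, for all large $n$, in one of at most $q_n$ intervals $h^{-1}J$ of length at most $q_n^{-\Delta'}$. Since $\sum_nq_n^{1-a\Delta'}<\infty$ for $a>1/\Delta'$, we get $\dim_H\mu\le1/\Delta$. This includes the case $\Delta=\infty$.

Now let $\Delta<\Delta'<\infty$. Choose a set $E$ of positive Lebesgue measure on which $\nu(J_n(x))\geq q_n^{-\Delta'}$ for all $n\geq n_0$. Let $K$ be a short interval with $m=\Leb(K\cap E)>0$, and let $n$ be the first level at which all floors are shorter than $m/3$. Then $K$ contains a floor of $\cP_n$ that meets $E$, so $\nu(K)\geq m^{\Delta'+o(1)}$. For $K'=h^{-1}K$, this says that $|K'|\geq\mu(K'\cap h^{-1}E)^{\Delta'+o(1)}$. The mass distribution principle gives $\dim_H\mu\geq1/\Delta'$.

\emph{The conformal measure.} For $a>0$, \eqref{eq:size} gives
\[
\sum_{J\in\cP_n}\nu(J)^a\asymp\frac{Y_n(atc)}{Y_n(tc)^a}=q_n^{H(at)-aH(t)+o(1)} .
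\]
Put $G(a)=(aH(t)-H(at))/(a-1)$. Apply Markov's inequality to $\nu(J_n(x))^{a-1}$ and use the Borel--Cantelli lemma. For $\nu$-almost every $x$, all limit points of $-\log\nu(J_n(x))/\log q_n$ then lie in $[G(a_1),G(a_2)]$, whenever $0<a_2<1<a_1$. The floors have length $\asymp1/q_n$, so covering and the mass distribution principle give $G(a_1)\le\dim_H\nu\le G(a_2)$. Letting $a_1,a_2\to1$ yields the stated bounds. Letting $a_1\to\infty$ and taking $a_2=1/2$ yields
\begin{equation}\label{eq:squeeze}
H(t)\le\dim_H\nu_{t\omega}\le2H(t/2)-H(t).
\end{equation}

The limits as $t\to+\infty$ follow from these formulas and \eqref{eq:squeeze}. The strict inequality follows from $A^->0$, and the last assertion is Proposition~\ref{prop:ties}.
\end{proof}

\begin{remark}
For hyperbolic periodic type, comparison with \cite{FK} gives, in the notation used there,
\[
H_\infty=\frac{h_{top}(\overline X(\Phi_\omega))}{h_{top}(X)},\qquad A^++A^-=\frac{\overline\Phi_\omega-\underline\Phi_\omega}{h_{top}(X)} .
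\]
In that case \cite{FK} also shows that $H(t)$ converges exponentially fast. We claim no rate of convergence in general.
\end{remark}

\section{Typical IETs}\label{sec:typ}

Fix a Rauzy class. We use the following results; see \cite{Yo10} for an account.
\begin{enumerate}
\item[(a)] The natural extension of Zorich's acceleration of $\mathcal{RV}$ is a stationary family, and the law of $T_\xi$ is equivalent to Lebesgue measure \cite{Ve,Zo}.
\item[(b)] Zippered rectangles define a finite-to-one factor map from the special flow over $\Omega$ with roof $-\log|I^{(1)}|$ to the Teichm\"uller flow $g_\tau=\operatorname{diag}(e^\tau,e^{-\tau})$. The latter acts on a component of a stratum of unit-area translation surfaces $(X,\Sigma)$ with named singularities, endowed with the $SL_2(\R)$-invariant Masur--Veech probability measure \cite{Ma,Ve}. The IET is the return map of the vertical flow to a horizontal segment $I$. The space $\R^\A$ is identified with $H^1(X\setminus\Sigma;\R)$, where $\omega_\alpha$ is the value on the loop that runs vertically from $I_\alpha$ to $I$ and closes along $I$. The matrices $B_n$ represent the Kontsevich--Zorich cocycle.
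\item[(c)] This cocycle has no zero Lyapunov exponent on $H^1(X;\R)$ \cite{Fo02}. In particular, its unstable space $E^u(X)$ is Lagrangian in $H^1(X;\R)$.
\end{enumerate}

The \emph{boundary} $\partial\omega$ of a class $\omega\in H^1(X\setminus\Sigma;\R)$ is the vector of its values on small positively oriented loops around the points of $\Sigma$. The map $\partial$ has kernel $H^1(X;\R)$, its image is the space $\R^\Sigma_0$ of vectors with zero sum, and it is invariant under the cocycle. By (c), it maps the Oseledets space of exponent zero isomorphically onto $\R^\Sigma_0$. Let $c_b(X)$ be the element of this Oseledets space with boundary $b$. We obtain a space of central fields $V=\{c_b:b\in\R_0^\Sigma\}$, and
\begin{equation}\label{eq:cs}
E^{cs}(T_\xi)=\{c_b(\xi):b\in\R^\Sigma_0\}\oplus E^s(\xi).
\end{equation}

\begin{proposition}\label{prop:inf}
$A(c_b)=\infty$ for every $b\neq0$.
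\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\omega\in E^{cs}(T_\xi)\setminus E^s(\xi)$. By \eqref{eq:cs}, $\omega\in c_b(\xi)+E^s(\xi)$ with $b=\partial\omega\neq0$. By Proposition~\ref{prop:inf} and the simultaneous statements in Section~\ref{sec:therm}, the proof of Theorem~\ref{thm:A} applies to all such $\omega$ outside one null set of $\xi$, with $A^\pm=\infty$. Hence $\Hol(h_\omega)=\dim_H\mu_\omega=0$ and $\Hol(h^{-1}_{t\omega})=H(tc_b)>0$.

Almost every $\lambda$ has rationally independent coordinates, so $H(tc_b)\to0$ by Proposition~\ref{prop:ties}. A positive convex function that tends to zero is strictly decreasing. Together with $H(0)=1$, continuity and \eqref{eq:squeeze}, this completes the proof.
\end{proof}

It remains to prove Proposition~\ref{prop:inf}. The model is Kesten's Cauchy law for ergodic sums over random rotations \cite{Ke}, although our method is different. That real boundary values of Herglotz functions are Cauchy distributed is a principle going back to Boole; see \cite{AW}. Boundary values of resolvents, with the direction of the flow as spectral parameter, were used by Forni \cite{Fo97} to solve the cohomological equation.

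\subsection*{A Herglotz function}
Let $X$ be a translation surface. For square-integrable forms $\eta=\eta_x\,dx+\eta_y\,dy$ and $\zeta$, put $[\eta,\zeta]=\int_X\eta\wedge\zeta$. Given a Lagrangian subspace $L\subset H^1(X;\R)$, let $\cC$ be the space of real closed $L^2$ forms with class in $L$. By the Hodge decomposition, $\cC$ is equal to its own annihilator for $[\cdot,\cdot]$. Indeed, a form that annihilates the exact forms is closed, and $L$ is its own annihilator in cohomology.

\begin{lemma}\label{lem:herg}
For every real $L^2$ form $\eta_0$ there is a holomorphic function $F$ on the upper half-plane with $\im F\geq0$ such that
\begin{equation}\label{eq:herg}
\big|F(z)-[\eta_0,\eta]\big|\le\frac{\|\eta_y-z\eta_x\|^2}{\im z}\qquad\text{for all }\eta\in\eta_0+\cC .
\end{equation}
Moreover, $\im F(i)=\|\eta\|^2$ for some $\eta\in\eta_0+\cC$.
\end{lemma}

\begin{proof}
Let $R_z\zeta=\zeta_y-z\zeta_x$. For $\zeta\in\cC\otimes\C$, the identity $[\zeta,\bar\zeta]=0$ says that $\int\zeta_x\bar\zeta_y$ is real. Hence
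\[
\|R_z\zeta\|^2=\|\zeta_y-(\operatorname{Re}z)\zeta_x\|^2+(\im z)^2\|\zeta_x\|^2,
\]
and $R_z:\cC\otimes\C\to L^2(X,\C)$ is bounded below. Suppose that $\int\psi R_z\zeta=0$ for all $\zeta\in\cC$. Then $\psi\,(dx+z\,dy)$ annihilates $\cC$, so it belongs to $\cC\otimes\C$. It also lies in the kernel of $R_z$, so $\psi=0$. Thus $R_z$ is an isomorphism, and its inverse is holomorphic in $z$.

Consequently, $\eta_0+\cC\otimes\C$ contains a unique form $w=\psi\,(dx+z\,dy)$, and $w$ depends holomorphically on $z$. Put $F(z)=[\eta_0,w]$. For $\eta\in\eta_0+\cC\otimes\C$, expanding $[\eta-\eta_0,w-\eta_0]=0$ gives
\[
F(z)-[\eta_0,\eta]=[\eta,w]=-\int\psi\,(\eta_y-z\eta_x).
\]
The choice $\eta=\bar w$ shows that $\im F(z)=\im z\,\|\psi\|^2$. For real $\eta$ we therefore have
\[
\im z\,\|\psi\|^2\le\big|F(z)-[\eta_0,\eta]\big|\le\|\psi\|\,\|\eta_y-z\eta_x\|,
\]
and \eqref{eq:herg} follows. For the last assertion take $z=i$ and $\eta=\operatorname{Re}w$.
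\end{proof}

\subsection*{Forms with prescribed boundary}
Let $X$ be a Masur--Veech random surface with an additional, uniformly distributed marked point $o$, and put $\Sigma^*=\Sigma\cup\{o\}$. This is the Masur--Veech measure of the stratum with one more marked point. So $c_b(X)$ is defined for $b\in\R_0^{\Sigma^*}$, and it is the previous class when $b_o=0$. At each $p\in\Sigma^*$, of cone angle $2\pi k_p$, choose an outgoing horizontal separatrix uniformly at random.

Let $s$ be an independent random variable with density $1/(\pi(1+s^2))$. Put
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad X_s=u_sX,\qquad X'=g_\tau X_s .
\]
These surfaces have the same law as $X$, and we identify them with $X$ through the affine maps. From now on, $O(1)$ denotes a quantity that is bounded in probability as $\tau\to\infty$. Any finite measurable function of $(X,s)$, or of $X'$, is $O(1)$.

We have $c_b(X')=c_b(X_s)$ by equivariance. Also, almost surely,
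\begin{equation}\label{eq:unst}
c_b(X_s)-c_b(X)\in E^u(X).
\end{equation}
Indeed, the difference lies in $H^1(X;\R)$. The trajectories $g_{-\tau}X$ and $g_{-\tau}X_s=u_{se^{-2\tau}}g_{-\tau}X$ are asymptotic. So the difference grows at most subexponentially along the returns of $g_{-\tau}X$ to a compact set, and (c) gives \eqref{eq:unst}.

On each surface $Y$, let $(r,\varphi)$ be polar coordinates at $p\in\Sigma^*$, with $\varphi\in(0,2\pi k_p)$ measured from the chosen separatrix. Choose $r_Y>0$ such that the discs of radius $r_Y$ about $\Sigma^*$ are embedded and disjoint. Choose also a smooth closed form $\vartheta_Y^b$ on $Y\setminus\Sigma^*$ that represents $c_b(Y)$ and equals $\frac{b_p}{2\pi k_p}d\varphi$ in the disc about $p$. We make these choices measurably in $Y$ and linearly in $b$. A straight segment crossing one of the discs changes $\varphi$ by at most $\pi$. Hence, for every straight segment $K\subset Y\setminus\Sigma^*$,
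\begin{equation}\label{eq:segment}
\Big|\int_K\vartheta^b_Y\Big|\le C(Y,b)(1+|K|).
\end{equation}

For $\epsilon<r_Y$, call the initial segments of length $\epsilon$ of the chosen separatrices the \emph{slits}. Let $\rho_p$ be normalized length on the slit at $p$. Put
\[
v^b_{Y,\epsilon}=\frac{b_p}{2\pi k_p}\Big(\frac r\epsilon-1\Big)\varphi
\]
in the $\epsilon$-disc about $p$, and $v^b_{Y,\epsilon}=0$ elsewhere. Define $\eta^b_{Y,\epsilon}=\vartheta_Y^b+dv^b_{Y,\epsilon}$ off the slits. In the $\epsilon$-disc this form equals $\frac{b_p}{2\pi k_p\epsilon}\,d(r\varphi)$. So it is bounded, and a direct computation gives
\begin{equation}\label{eq:energy}
d\eta^b_{Y,\epsilon}=\sum_pb_p\rho_p,\qquad\Big|\|\eta^b_{Y,\epsilon}\|_Y^2-D(b)\log\frac1\epsilon\Big|\le C(Y,b),
\end{equation}
where the first identity holds in the sense of distributions and
\[
D(b)=\sum_p\frac{b_p^2}{2\pi k_p}.
\]
The forms $\eta^b_{Y,\epsilon}$ for different $b$ are proportional in each disc of radius $r_Y$. Therefore
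\begin{equation}\label{eq:wedge}
[\eta^b_{Y,\epsilon},\eta^{b'}_{Y,\epsilon}]\ \text{ does not depend on }\epsilon .
\end{equation}

Now let $\epsilon=e^{-\tau}/\tau$, and put
\[
\eta_0^b=\eta^b_{X,\epsilon},\qquad\eta^b=\eta^b_{X',1/\tau},\qquad Q(b)=[\eta_0^b,\eta^b].
\]
These are defined with probability tending to one. The slits of $X$ and $X'$ coincide.

Let $\zeta^b$ be a smooth closed form on $X$, independent of $\tau$ and vanishing near $\Sigma^*$, that represents the class \eqref{eq:unst}. Then
\begin{equation}\label{eq:U}
\vartheta^b_X+\zeta^b-\vartheta^b_{X'}=dU^b
\end{equation}
for a smooth function $U^b$ on $X\setminus\Sigma^*$. The functions $v^b_{X,\epsilon}$ and $v^b_{X',1/\tau}$ are bounded by $\max_p|b_p|$ and have the same jumps across the slits. So $W^b=U^b+v^b_{X,\epsilon}-v^b_{X',1/\tau}$ is continuous across the slits, and
\begin{equation}\label{eq:W}
\eta^b=\eta_0^b+\zeta^b-dW^b,\qquad|W^b-U^b|\le2\max_p|b_p| .
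\end{equation}
In particular, $dW^b$ is bounded and $W^b$ is Lipschitz on $X$. Taking $L=E^u(X)$, we obtain $\eta^b\in\eta^b_0+\cC$.

\begin{lemma}\label{lem:cauchy}
For $b\neq0$, the law of $Q(b)/\tau$ converges, as $\tau\to\infty$, to the Cauchy law with characteristic function $e^{-D(b)|\kappa|}$.
\end{lemma}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:herg} for $\eta_0^b$ and $L=E^u(X)$. It depends on $X$ and $\tau$, but not on $s$.

Every $\eta\in\eta_0^b+\cC$ is closed in the annulus $\epsilon<r<r_X$ about $p$ and has period $b_p$ there. So the integral of $\frac{dr}r\wedge\eta$ over this annulus is $b_p\log(r_X/\epsilon)$. By the Cauchy--Schwarz inequality, $\|\eta\|^2\geq D(b)\log(r_X/\epsilon)$. Combining Lemma~\ref{lem:herg}, applied with $\eta=\eta_0^b$ for the upper bound, with \eqref{eq:energy}, we get
\[
D(b)\log\frac{r_X}\epsilon\le\im F(i)\le|F(i)|\le\|\eta_0^b\|^2\le D(b)\log\frac1\epsilon+C(X,b).
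\]
Thus $F(i)/\tau\to iD(b)$ almost surely. By the Schwarz--Pick lemma, $F(i+ie^{-2\tau})/\tau$ has the same limit.

The flat coordinates of $X'$ are $(e^\tau(x+sy),e^{-\tau}y)$. So, for $z=s+ie^{-2\tau}$, the right side of \eqref{eq:herg} is exactly $\|\eta\|^2_{X'}$. Taking $\eta=\eta^b$ and using \eqref{eq:energy} on $X'$, we find
\begin{equation}\label{eq:FQ}
\big|F(s+ie^{-2\tau})-Q(b)\big|\le D(b)\log\tau+O(1).
\end{equation}
For $\kappa\geq0$, the function $e^{i\kappa F/\tau}$ is holomorphic and bounded by one. Poisson's formula gives
\[
\int_\R e^{i\kappa F(s+ie^{-2\tau})/\tau}\frac{ds}{\pi(1+s^2)}=e^{i\kappa F(i+ie^{-2\tau})/\tau}\longrightarrow e^{-\kappa D(b)} .
\]
Average over $X$ and use \eqref{eq:FQ}. This gives $\mathbb E\,e^{i\kappa Q(b)/\tau}\to e^{-\kappa D(b)}$ for $\kappa\geq0$. Since $Q(b)$ is real, the lemma follows.
\end{proof}

\subsection*{Comparison with Birkhoff sums}

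\begin{lemma}\label{lem:tower}
Suppose that $b\neq0$, $b_o=0$ and $A(c_b)<\infty$. Then, with probability tending to one,
\[
\sup U^b-U^b(o)\le(A(c_b)+1)\tau .
\]
\end{lemma}

\begin{proof}
Since $b_o=0$, the forms in \eqref{eq:U} vanish near $o$, so $U^b$ is defined at $o$. Forget $o$ and lift $X_s$ to a point of the special flow in (b), distributed according to the invariant measure. This presents $X_s$ as a union of rectangles over a segment $I$ with return map $T_\xi$.

At time $\tau$ the special flow lies over $\sigma^n\xi$, for some $n=n(\tau)$, and $X'$ is a union of rectangles over $I^{(n)}$. By stationarity, the length of $I^{(n)}$ and the heights of these rectangles, measured in $X'$, are $O(1)$. Since $|I^{(n)}|\asymp1/q_n$, we also have $\log q_n/\tau\to1$ almost surely.

The form $\vartheta=\vartheta_X^b+\zeta^b$ represents $c_b(X_s)$ and does not depend on $\tau$. By \eqref{eq:segment}, its integrals over subsegments of $I$, and over vertical segments that do not cross $I$, are uniformly $O(1)$. By \eqref{eq:segment} on $X'$, the integrals of $\vartheta^b_{X'}$ over subsegments of $I^{(n)}$, and over vertical segments inside the rectangles above $I^{(n)}$, are uniformly $O(1)$ as well. In particular, the oscillation of $U^b$ on $I^{(n)}$ is $O(1)$.

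Let $P$ be an interior point of one of these rectangles, lying above $P_0\in I^{(n)}$. Let $\hat P\in I$ be the last point of $I$ on the vertical segment from $P_0$ to $P$. Closing the segment from $P_0$ to $\hat P$ along $I$ gives a loop on which $c_b(X_s)$ takes the value $S_{J_n(\hat P)}(c_b)$. By \eqref{eq:U}, therefore,
\[
U^b(P)-U^b(P_0)=S_{J_n(\hat P)}(c_b)+O(1),
\]
uniformly in $P$. Such points $P$ are dense and almost surely include $o$. Hence
\[
\sup U^b-U^b(o)\le M_n(c_b)-S_{J_n(\hat o)}(c_b)+O(1).
\]
Given $\xi$, the law of $\hat o$ is absolutely continuous, so \eqref{eq:A} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
Suppose that $A(c_b)<\infty$ for some $b\in\R_0^\Sigma\setminus\{0\}$. Put $b_o=0$ and choose $p$ with $b_p\neq0$. Let $b'$ be the vector equal to $1$ at $o$, to $-1$ at $p$, and to $0$ elsewhere. Then
\begin{equation}\label{eq:scales}
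D(b+b')-D(b-b')=-\frac{2b_p}{\pi k_p}\neq0 .
\end{equation}

By bilinearity,
\[
Q(b+b')-Q(b-b')=2[\eta_0^b,\eta^{b'}]+2[\eta_0^{b'},\eta^b].
\]
Since $\cC$ is isotropic, $[\eta^b-\eta_0^b,\eta^{b'}-\eta_0^{b'}]=0$. By \eqref{eq:wedge}, both $[\eta_0^b,\eta_0^{b'}]$ and $[\eta^b,\eta^{b'}]$ are $O(1)$. It follows that $[\eta_0^b,\eta^{b'}]=[\eta_0^{b'},\eta^b]+O(1)$.

Next, $[\eta_0^{b'},\zeta^b]=O(1)$, because $\zeta^b$ vanishes near $\Sigma^*$. Using \eqref{eq:W}, integration by parts and \eqref{eq:energy}, we obtain
\[
[\eta_0^{b'},\eta^b]=-[\eta_0^{b'},dW^b]+O(1)=\int W^b\,d\rho_p-\int W^b\,d\rho_o+O(1).
\]
With probability tending to one, the three forms on the left of \eqref{eq:U} vanish along the slit at $o$, so $U^b$ is constant on that slit. Therefore
\[
Q(b+b')-Q(b-b')\le4\big(\sup U^b-U^b(o)\big)+O(1).
\]
By Lemma~\ref{lem:tower}, with $K=4A(c_b)+5$, the inequality
\[
Q(b+b')/\tau\le Q(b-b')/\tau+K
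\]
holds with probability tending to one.

Let $Z_\pm$ be Cauchy variables of scales $D(b\pm b')$. By Lemma~\ref{lem:cauchy}, for every $R$,
\[
\Pr(Z_+>R+K)\le\Pr(Z_->R),\qquad\Pr(Z_-<-R-K)\le\Pr(Z_+<-R).
\]
Both tails of a Cauchy variable of scale $D$ are asymptotic to $D/(\pi R)$. Letting $R\to\infty$ gives $D(b+b')=D(b-b')$, which contradicts \eqref{eq:scales}.
\end{proof}

\section{Examples}\label{sec:ex}

We prove Theorem~\ref{thm:C}. The examples are in the spirit of Ralston's study of one-sidedly bounded ergodic sums over rotations \cite{Ra}. Let
\[
\pi=\begin{pmatrix}\sA&\sB&\sC\\ \sC&\sB&\sA\end{pmatrix},\qquad\omega=(\omega_\sA,\omega_\sB,\omega_\sC)=(1,-1,0).
\]
Write $\mathtt t$ and $\mathtt b$ for the Rauzy moves won by the last letter of the top and of the bottom row, respectively. Code each tower by the word of locations of its floors. A top move replaces the word of the loser by (loser)(winner), and a bottom move replaces it by (winner)(loser). So the loops $P_k=\mathtt t\mathtt b^k\mathtt t$ and $R_k=\mathtt b\mathtt t^k\mathtt b$ at $\pi$ act by
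\begin{align*}
P_k&:(\sA,\sB,\sC)\mapsto(\sA\sC,\ \sB^{k+1}\sC,\ \sB^k\sC),\\
R_k&:(\sA,\sB,\sC)\mapsto(\sA\sB^k,\ \sA\sB^{k+1},\ \sA\sC).
\end{align*}
For $N\geq0$ and $k\geq1$, let $\gamma_{N,k}=P_0^NR_kP_0^{k-1}P_1$, traversed from left to right. With $u=\sA\sC^N$ and $v=\sB\sC^N$, its towers are
\begin{equation}\label{eq:words}
\begin{gathered}
\sA\mapsto uv^k(u\sC)^k,\qquad\sC\mapsto uv^{k+1}(u\sC)^k,\\
\sB\mapsto uv^{k+1}(u\sC)^{k-1}\,uv^{k+1}(u\sC)^k .
\end{gathered}
\end{equation}
The $\omega$-weight of each word equals the weight of its letter. So the matrix of $\gamma_{N,k}$, which is positive, fixes $\omega$. The words have length at most $(4k+3)(N+2)$.

Let $\xi=(k_j)_{j\in\Z}$ be independent copies of a random integer $k\geq1$ with $\mathbb E\log k<\infty$. Let $T_\xi$ be the IET with Rauzy path $\gamma_{N,k_0}\gamma_{N,k_1}\cdots$. This is a stationary family, and $c\equiv\omega$ is a central field. Below, $n$ counts the loops $\gamma_{N,k_j}$. The normalization of Section~\ref{sec:stat} only passes to a subsequence of these levels.

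A floor of one step is a position in one of the words \eqref{eq:words}, and $S_J$ is the weight of the prefix preceding that position. All such prefixes have weight at most $1$. Suppose that $N\geq1$. In the word of $\sC$, the $N$ letters $\sC$ of the first block $u$ follow prefixes of weight $1$. The letters $\sC$ of the last block $v$ follow prefixes of weight $-k$. By \eqref{eq:comp}, we have $M_n=n$, this value is attained by at least $N^n$ floors, and $\min_JS_J\le-(k_0+\dots+k_{n-1})$. Thus $Y_n(tc)\geq N^n$ for all $t>0$. The law of large numbers and \eqref{eq:osc} give
\begin{gather*}
H(t)\geq\frac{\log N}{\log(N+2)+\mathbb E\log(4k+3)},\\
A^++A^-\geq\frac{\mathbb E\,k}{\log(N+2)+\mathbb E\log(4k+3)} .
\end{gather*}

Choose the law of $k$ with $\mathbb E\,k=\infty$, and then take $N$ large. By Theorem~\ref{thm:A}, almost every $T_\xi$ satisfies (1). Taking $k\equiv1$ and $N$ large gives (2). In this case $T_\xi$ is self-similar, and its positive $3\times3$ matrix has determinant one and the eigenvalue $1$. So it is of hyperbolic periodic type.

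For (3), take $N=0$ and $k\equiv1$. The words of $\sA,\sB,\sC$ are then
\[
\sA\sB\sA\sC,\qquad\sA\sB\sB\sA\sB\sB\sA\sC,\qquad\sA\sB\sB\sA\sC,
\]
and the eigenvalues of the matrix are $1$ and $3\pm2\sqrt2$. Again $M_n=n$. So $H(t)\log(3+2\sqrt2)$ is the logarithm of the spectral radius of the matrix with entries $\sum_{J\in\cP_1^{\alpha\beta}}e^{t(S_J-1)}$. As $t\to+\infty$, this matrix tends to the one counting the prefixes of weight $1$, namely
\[
\begin{pmatrix}0&1&1\\0&1&0\\0&1&0\end{pmatrix}.
\]
Its spectral radius is $1$, so $H_\infty=0$. This completes the proof of Theorem~\ref{thm:C}.\qed

\end{document}
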